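# A short proof of the Botós–Franco theorem on trivial complex hyperbolic disc bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botós and Franco constructed a four-dimensional, bending-connected family of complex hyperbolic structures on a disc orbibundle of Euler number zero over the sphere with five cone points of order two. Their proof uses polyhedra bounded by bisectors and a numerical example. We give a short proof that uses neither. We minimise one convex functional and integrate one $3\times3$ matrix of 1-forms. This gives an equivariant diffeomorphism from a product of two discs onto the complex hyperbolic plane, from which discreteness, the bundle structure and the Euler number can be read off.

## 1. Introduction

### Notation

Give $\mathbb C^3$ the form $\langle x,y\rangle=-x_0\bar y_0+x_1\bar y_1+x_2\bar y_2$. Let $B$ and $E$ be the sets of negative and positive points of $\mathbb{CP}^2$, and let $G=\mathrm{PU}(2,1)$. The ball $B$ is the complex hyperbolic plane. A tangent vector at $[x]$, represented by $y\in x^\perp$, has squared length $\langle y,y\rangle/|\langle x,x\rangle|$. Let $\varpi$ be the imaginary part of this Hermitian metric.

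The elements of order two in $G$ are parametrised homeomorphically by $p\in B\sqcup E$, through the matrices $R^p\in\mathrm{SU}(2,1)$ given by
$$R^px=2\frac{\langle x,p\rangle}{\langle p,p\rangle}p-x .$$
This is a reflection in a point if $p\in B$, and in a complex geodesic if $p\in E$. Put $\operatorname{ta}(p,q)=|\langle p,q\rangle|^2/(\langle p,p\rangle\langle q,q\rangle)$.

Realise
$$\Gamma=H_5=\langle r_1,\dots,r_5\mid r_j^2=r_5r_4r_3r_2r_1=1\rangle$$
as a cocompact Fuchsian group acting on the unit disc $\mathbb D$, with $r_j$ the half-turn about a point $z_j$. The orbifold $\Sigma=\mathbb D/\Gamma$ is a sphere with five cone points of order two, and has Euler characteristic $\chi=-1/2$. The *Toledo invariant* of $\rho:\Gamma\to G$ is $\tau=\frac2\pi\int_\Sigma s^*\varpi$, where $s:\mathbb D\to B$ is any smooth equivariant map.

Define a homomorphism $\Gamma\to\{\pm1\}^2$ by
$$r_1\mapsto(1,-1),\qquad r_2\mapsto(-1,1),\qquad r_3,r_4,r_5\mapsto(-1,-1).$$
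Let $\varepsilon:\Gamma\to\{\pm1\}$ be its first coordinate and $\Gamma_0$ its kernel. Every nontrivial torsion element of $\Gamma$ is conjugate to some $r_j$. Hence $\Gamma_0$ is torsion-free, and $S=\mathbb D/\Gamma_0$ is a closed surface of genus two.

Let
$$\mathcal X=\{\rho\in\operatorname{Hom}(\Gamma,G):\rho(r_j)\ne1\text{ for all }j\}/G .$$
For such a representation, $\rho(r_j)$ is represented by a matrix $R_j=R^{p_j}$. We take indices modulo 5.

Suppose $p_j,p_{j+1}$ are distinct, non-orthogonal and not both positive. Representatives with real inner product span a real plane $W$ of signature $(1,1)$, which has a basis of null vectors $n_\pm$. A *bending* applies to $p_j$ and $p_{j+1}$ the isometry that multiplies $n_\pm$ by $e^{\pm t}$ and is the identity on $W^\perp$. It leaves the other three points alone. Thus it slides the two points along their extended geodesic without changing $R_{j+1}R_j$. A subset of $\mathcal X$ is *bending-connected* if any two of its points are joined by finitely many bendings.

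### The theorem

**Theorem** (Botós–Franco [BF]). *There is a nonempty, open, bending-connected subset $\mathcal U\subset\mathcal X$, which is a manifold of dimension 4, such that every $\rho$ in $\mathcal U$ has the following properties.*

- **(a)** *It is discrete and faithful.*
- **(b)** *$\rho(r_1)$ is a reflection in a complex geodesic, and $\rho(r_2),\dots,\rho(r_5)$ are reflections in points.*
- **(c)** *$B/\rho(\Gamma)$ is a disc orbibundle over $\Sigma$ with Euler number $e=0$. It is trivial in the sense that its pullback to $S$ is a product.*
- **(d)** *$\tau/\chi=2/3$.*

### Previous work

The first complex hyperbolic structure on a trivial disc bundle over a closed surface is due to Anan'in and Gusevskii [AG], who answered questions of Goldman and Eliashberg. Their example already gives a representation of $H_5$ of type (b) [AG, Remark 3.6]. Botós and Grossi [BG] found further examples with $e=0$ using turnover groups. Bendings were studied in [An, FG].

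The simplest proof of the theorem that I know of is the one in [BF]. Like [AG] and [BG], it rests on the theory of transversal triangles of bisectors from [AGG]. It checks a list of inequalities numerically, applies a Poincaré polyhedron theorem, and fibres the polyhedron by a deformation argument. It then finds $e$ either by following curves on the ideal boundary or from the formula $3\tau=2e+2\chi$, proved for such polyhedra in [Bo].

### What is new

The contribution of this paper is the proof. It uses no bisectors, no fundamental polyhedron, no numerical computation and no result of the papers just cited. In exchange, it does not produce explicit matrices. The bendings we use stay inside $\mathcal U$, and we obtain (c) in a more precise form:

- **(c′)** *There is an orientation-preserving diffeomorphism $\Phi:\mathbb D\times\mathbb D\to B$, mapping each $\{z\}\times\mathbb D$ biholomorphically onto a complex geodesic, such that*
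$$\Phi(\gamma z,\varepsilon(\gamma)w)=\rho(\gamma)\Phi(z,w)\qquad(\gamma\in\Gamma).$$

**Property (c′) implies (a), (b) and (c).** The action of $\Gamma$ on $\mathbb D\times\mathbb D$ is faithful and properly discontinuous, which gives (a). The element $r_1$ fixes the disc $\{z_1\}\times\mathbb D$ pointwise, while each other $r_j$ fixes only $(z_j,0)$. This gives (b). Finally, $(\mathbb D\times\mathbb D)/\Gamma\to\Sigma$ is a disc orbibundle whose pullback to $S$ is $S\times\mathbb D$. Euler numbers are multiplicative under finite covers, so $e=0$.

### Sources of ideas, and tools

The matrix in Section 3 is the flat connection of a Hodge bundle of length three. Loftin and McIntosh [LM] describe these bundles, together with the associated minimal surfaces in $B$ and holomorphic curves in $E$. The equation we solve is a special case of the one treated by Simpson [Si]. We solve it directly, by a variational argument in the style of Berger [Be].

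Building geometric structures from cyclic Higgs bundles is an idea found in [Ba, CTT]. For discreteness results obtained from such bundles see [Fi, Zh, LZ, BDL], and for another analytic construction in $\mathrm{PU}(2,1)$ see [Br]. I claim no priority for this general mechanism. Lemma 4 is a version of the Ehresmann–Thurston principle. Lemma 5 combines a trace computation from [BF] with Weil's smoothness argument [We].

None of those results is assumed. Besides basic differential geometry, we use three standard tools.

1. A local isometry from a complete Riemannian manifold to a connected one is a covering.
2. A Lie-algebra-valued 1-form on $\mathbb D$ satisfying the Maurer–Cartan equation equals $F^{-1}dF$ for some map $F$ into the group, unique up to left translation.
3. On a closed surface we have the Poincaré inequality, Rellich's theorem, elliptic regularity, and Trudinger's theorem that $e^\varphi\in L^p$ for all $p<\infty$ whenever $\varphi\in H^1$. See [GT].

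## 2. A criterion

For $\gamma\in\Gamma$ put
$$\kappa_\gamma=\gamma'/|\gamma'|,\qquad K_\gamma=\operatorname{diag}\big(1,\kappa_\gamma^{-1},\varepsilon(\gamma)\big).$$
Let $\lambda=\frac23(1-|z|^2)^{-2}$, so that $6\lambda|dz|^2$ is the metric of curvature $-1$. Let $D=\frac12(\partial-\bar\partial)$. Then
$$(\log\lambda)_{z\bar z}=3\lambda,\qquad dD\varphi=-\varphi_{z\bar z}\,dz\wedge d\bar z,\qquad \gamma^*D\log\lambda=D\log\lambda-\kappa_\gamma^{-1}d\kappa_\gamma .\tag{1}$$
The last identity follows from $(\lambda\circ\gamma)|\gamma'|^2=\lambda$.

The Lie algebra of $G$ is $\mathfrak u(2,1)$ modulo scalars. For a smooth map $F:\mathbb D\to G$, we represent $F^{-1}dF$ by the unique $\mathfrak u(2,1)$-valued form $\Omega=(\Omega_{jk})_{0\le j,k\le2}$ with $\Omega_{00}=0$. The Maurer–Cartan equation then says that $d\Omega+\Omega\wedge\Omega$ is scalar.

**Definition.** A *good frame* for $\rho:\Gamma\to G$ is a smooth map $F:\mathbb D\to G$ such that:

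- **(F1)** $F(\gamma z)=\rho(\gamma)F(z)K_\gamma(z)$ for all $\gamma$ and $z$;
- **(F2)** $|\Omega_{12}(\xi)|<|\Omega_{10}(\xi)|$ for every nonzero real tangent vector $\xi$, and $\Omega_{10}:T_z\mathbb D\to\mathbb C$ preserves orientation.

Condition (F1) implies
$$\gamma^*\Omega=K_\gamma^{-1}\Omega K_\gamma+K_\gamma^{-1}dK_\gamma .\tag{2}$$
In particular, $\gamma^*$ multiplies $\Omega_{10}$ and $\Omega_{12}$ by functions of modulus one. So it suffices to check (F2) over a compact set meeting every $\Gamma$-orbit.

**Proposition 1.** *If $\rho$ has a good frame $F$, then (c′) holds with $\Phi(z,w)=F(z)[1:0:w]$, and $\tau=\frac23\chi$.*

*Proof.* The equivariance of $\Phi$ is immediate from (F1). Each $\Phi(z,\cdot)$ is a biholomorphism onto a complex geodesic.

*$\Phi$ is a local diffeomorphism.* By (F2) and cocompactness there is $c>0$ such that $|\Omega_{10}(\xi)|-|\Omega_{12}(\xi)|\ge c\|\xi\|$, where $\|\xi\|$ is the hyperbolic length.

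Lift $F$ to $\mathrm{SU}(2,1)$, and call its columns $e_0,e_1,e_2$. Then $\Phi=[x]$, where $x=e_0+we_2$ and $|\langle x,x\rangle|=1-|w|^2\le1$. The vector $e_1$ is a unit vector in the positive definite space $x^\perp$, and $\langle dx,e_1\rangle=\Omega_{10}+w\Omega_{12}$. Hence every tangent vector $(\xi,\zeta)$ to $\mathbb D\times\mathbb D$ satisfies
$$\|d\Phi(\xi,\zeta)\|\ \ge\ |\Omega_{10}(\xi)+w\,\Omega_{12}(\xi)|\ \ge\ c\|\xi\| .\tag{3}$$
Since $\Phi(z,\cdot)$ is an immersion, $d\Phi$ is injective. At $w=0$ its components in the basis $e_1,e_2$ are $(\Omega_{10},\,\Omega_{20}+dw)$, so $\Phi$ preserves orientation.

*$\Phi$ is a diffeomorphism.* Pull back the metric of $B$ by $\Phi$. On a bounded set for this metric, $\Phi(z,w)$ stays in a compact subset of $B$. By (3), $z$ stays in a compact subset of $\mathbb D$. Therefore $[1:0:w]=F(z)^{-1}\Phi(z,w)$ stays in a compact subset of $B$, and $w$ stays in a compact subset of $\mathbb D$. The pulled-back metric is thus complete, so $\Phi$ is a covering. Since $B$ is simply connected, $\Phi$ is a diffeomorphism.

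*The Toledo invariant.* Take $s=\Phi(\cdot,0)$. The $(0,0)$ entry of the scalar matrix $d\Omega+\Omega\wedge\Omega$ is
$$\overline{\Omega_{10}}\wedge\Omega_{10}+\overline{\Omega_{20}}\wedge\Omega_{20}=-2i\,s^*\varpi .$$
Taking traces gives $d\operatorname{tr}\Omega=-6i\,s^*\varpi$. By (1) and (2), the form $\operatorname{tr}\Omega-D\log\lambda$ is $\Gamma$-invariant. The theorems of Stokes and Gauss–Bonnet now give
$$-6i\int_\Sigma s^*\varpi=\int_\Sigma dD\log\lambda=-3\int_\Sigma\lambda\,dz\wedge d\bar z=i\operatorname{Area}(\Sigma)=-2\pi i\chi .$$
Hence $\tau=\frac2\pi\cdot\frac{\pi\chi}3=\frac23\chi$. ∎

## 3. Construction of a good frame

The Riemann surface $\mathbb D/\ker\varepsilon$ is a double cover of the sphere $\mathbb D/\Gamma$, branched over the images of $z_2,\dots,z_5$. It is therefore an elliptic curve, and the covering involution changes the sign of its holomorphic 1-form. Pulling this form back gives a nonzero holomorphic form $\alpha=a(z)\,dz$ on $\mathbb D$ with
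$$\gamma^*\alpha=\varepsilon(\gamma)\alpha\qquad(\gamma\in\Gamma).$$

**Lemma 2.** *There are smooth $\Gamma$-invariant functions $u,v:\mathbb D\to\mathbb R$ such that, with $U=u+\log\lambda$,*
$$U_{z\bar z}=2e^U-|a|^2e^v,\qquad v_{z\bar z}=2|a|^2e^v-e^U .\tag{4}$$

*Proof.* Work on $S$ with the metric $4\lambda|dz|^2$, whose Laplacian is $\Delta=\lambda^{-1}\partial_z\partial_{\bar z}$. The function $f=|a|^2/\lambda$ is smooth and $\Gamma$-invariant. Since $a$ is holomorphic and not identically zero, $\log f\in L^1(S)$. By (1), the system (4) is equivalent to
$$\tfrac13\Delta(2u+v)=e^u-2,\qquad \tfrac13\Delta(u+2v)=fe^v-1 .\tag{5}$$
These are the Euler–Lagrange equations of the functional
$$J(u,v)=\int_S\Big[\tfrac13\big(|\nabla u|^2+\nabla u\cdot\nabla v+|\nabla v|^2\big)+(e^u-2u)+(fe^v-v)\Big],$$
which is finite on $H^1(S)^2$ by Trudinger's theorem.

The gradient term is at least $\frac16(|\nabla u|^2+|\nabla v|^2)$. The other two terms satisfy
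$$e^u-2u\ge\tfrac12|u|,\qquad fe^v-v\ge|v|-2|\log f| .$$
The second inequality follows from $e^t-t\ge|t|$ with $t=v+\log f$.

So $J$ is bounded below, and by the Poincaré inequality a minimising sequence is bounded in $H^1(S)^2$. A subsequence converges weakly and almost everywhere. Its limit $(u,v)$ is a minimiser, by weak lower semicontinuity of the gradient term and Fatou's lemma for the other terms.

Since $f>0$ almost everywhere, $J$ is strictly convex. The minimiser is therefore unique, and hence invariant under $\Gamma/\Gamma_0$. It solves (5) weakly, with right-hand sides in $L^2$ by Trudinger's theorem. Thus $u,v\in H^2(S)\subset C^{0,1/2}(S)$, and Schauder regularity, applied repeatedly, shows that they are smooth. ∎

**Proposition 3.** *Some representation $\rho_0:\Gamma\to G$ has a good frame.*

*Proof.* Put $\theta_1=e^{U/2}dz$ and $\theta_2=e^{v/2}\bar\alpha$. Consider the $\mathfrak u(2,1)$-valued form
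$$\Omega=\begin{pmatrix}0&\bar\theta_1&\bar\theta_2\\ \theta_1&DU&0\\ \theta_2&0&-Dv\end{pmatrix}.$$
Up to sign and conjugation, the off-diagonal entries of $d\Omega+\Omega\wedge\Omega$ are
$$d\theta_1+DU\wedge\theta_1,\qquad d\theta_2-Dv\wedge\theta_2,\qquad \theta_1\wedge\bar\theta_2 .$$
They vanish because $d\theta_1=\frac12\bar\partial U\wedge\theta_1$, $d\theta_2=\frac12\partial v\wedge\theta_2$, and both $\theta_1$ and $\bar\theta_2$ have type $(1,0)$.

The diagonal entries are $dz\wedge d\bar z$ times
$$|a|^2e^v-e^U,\qquad e^U-U_{z\bar z},\qquad v_{z\bar z}-|a|^2e^v .$$
These three functions are equal by (4). Hence $\Omega$ represents $F^{-1}dF$ for some $F:\mathbb D\to G$.

We have $\gamma^*\theta_1=\kappa_\gamma\theta_1$ and $\gamma^*\theta_2=\varepsilon(\gamma)\theta_2$. Together with (1), this shows that $\Omega$ satisfies (2). So $F\circ\gamma$ and $FK_\gamma$ have the same Maurer–Cartan form, and
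$$F\circ\gamma=\rho_0(\gamma)FK_\gamma$$
for a unique $\rho_0(\gamma)\in G$. The chain rule gives $K_{\gamma\eta}(z)=K_\eta(z)K_\gamma(\eta z)$, so $\rho_0$ is a homomorphism. This proves (F1).

Condition (F2) holds because $\Omega_{12}=0$ and $\Omega_{10}=e^{U/2}dz$. ∎

We now have one representation satisfying (a)–(d). It remains to deform it.

## 4. The four-dimensional family

Let $M\subset E\times B^4$ be the set of tuples $(p_1,\dots,p_5)$ such that $R_5R_4R_3R_2R_1=\delta I$ for some scalar $\delta$. Since $\delta^3=1$, the function $\delta$ is locally constant on $M$. The set $M$ is the space of representations satisfying (b), and $M/G$ is open in $\mathcal X$.

Let $\mathcal O$ be the set of representations that have a good frame. By Propositions 1 and 3, it is a nonempty subset of $M$. It is $G$-invariant: if $F$ is a good frame for $\rho$, then $gF$ is one for $g\rho g^{-1}$.

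**Lemma 4.** *$\mathcal O$ is open in $M$.*

*Proof.* Let $F$ be a good frame for $\rho$. Let $\rho'\in M$ be close to $\rho$, with matrices $R_j'$. The two representations have the same $\delta$, so $r_j\cdot A=R_j'AR_j$ defines a linear action of $\Gamma$ on $3\times3$ matrices. Each $\gamma$ acts by $A\mapsto g'Ag^{-1}$, where $g,g'\in\mathrm{SU}(2,1)$ are lifts of $\rho(\gamma),\rho'(\gamma)$.

Fix a real function $\psi\in C_c^\infty(\mathbb D)$ with $\sum_\gamma\psi(\gamma^{-1}z)=1$, and put
$$H(z)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}z)\;\gamma\cdot I .$$
Then $H(\gamma z)=\gamma\cdot H(z)$. As $\rho'\to\rho$, we have $H\to I$ in $C^1$ on compact sets.

Let $\dagger$ denote the adjoint for $\langle\cdot,\cdot\rangle$. Then $(H^\dagger H)(\gamma z)=g\,(H^\dagger H)(z)\,g^{-1}$. By cocompactness, the spectrum of $H^\dagger H$ is close to $1$ on all of $\mathbb D$ when $\rho'$ is close to $\rho$. The binomial series therefore defines a smooth map
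$$h=H\,(H^\dagger H)^{-1/2}:\mathbb D\to\mathrm U(2,1).$$
It also satisfies $h(\gamma z)=\gamma\cdot h(z)$, and it tends to $I$ in $C^1$ on compact sets.

Consequently $hF$ satisfies (F1) for $\rho'$. When $\rho'$ is close enough to $\rho$, it satisfies (F2) over a compact set meeting every orbit, and hence everywhere. ∎

**Lemma 5.** *On $M$ we have $\delta\ne1$, and $M/G$ is a smooth manifold of dimension 4.*

*Proof.* Expanding the traces gives
$$\operatorname{tr}R_4R_5=4\operatorname{ta}(p_4,p_5)-1\ge3,$$
$$\operatorname{Re}\operatorname{tr}R_3R_2R_1=\frac{4\det\big(\langle p_j,p_k\rangle\big)_{1\le j,k\le3}}{\langle p_1,p_1\rangle\langle p_2,p_2\rangle\langle p_3,p_3\rangle}-1\le-1 .$$
The last inequality holds because the Gram determinant is nonpositive and the denominator is positive. So $R_3R_2R_1\ne R_4R_5$, that is, $\delta\neq1$.

The $R_j$ have no common eigenvector, since one would force the cube root of unity $\delta$ to be $\pm1$. Taking orthogonal complements, they have no common invariant plane either. By Schur's lemma, only scalars commute with all of them. Thus $G$ acts freely on $M$. It acts properly because it acts properly on $B$.

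Consider $\mu=R_5\cdots R_1:E\times B^4\to\mathrm{SU}(2,1)$ at a point of $M$. Moving $p_j$ by $\exp(tY)$, with $Y\in\mathfrak{su}(2,1)$, gives
$$\dot\mu\,\mu^{-1}=Q_j(Y-R_jYR_j)Q_j^{-1},\qquad Q_j=R_5\cdots R_{j+1},\quad Q_5=I .$$
Suppose $Z\in\mathfrak{su}(2,1)$ is orthogonal to all these vectors for the nondegenerate trace form. Then $Q_j^{-1}ZQ_j$ commutes with $R_j$ for each $j$. Taking $j=5,4,\dots,1$ in turn shows that $Z$ commutes with every $R_j$, so $Z=0$.

Hence $\mu$ is a submersion along $M$. It follows that $M$ is a manifold of dimension $20-8=12$, and $M/G$ is a manifold of dimension $4$. ∎

**Lemma 6.** *Any two points of a connected open set $\mathcal U\subset\mathcal O/G$ are joined by finitely many bendings inside $\mathcal U$.*

*Proof.* *Bendings as flows.* Put $T_j=R_{j+1}R_j$ and
$$Y_j=T_j-T_j^{-1}=[R_{j+1},R_j]\in\mathfrak{su}(2,1).$$
Applying $\exp(tY_j)$ to $p_j$ and $p_{j+1}$ preserves $T_j$. This defines a smooth flow on $M$ that commutes with $G$. Let $X_j$ be the resulting vector field on $M/G$.

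On $\mathcal O$ we have $Y_j\ne0$, since the representations are faithful and $r_j,r_{j+1}$ do not commute. In particular $p_j,p_{j+1}$ are distinct and non-orthogonal. With $W$ and $n_\pm$ as in Section 1, $Y_j$ vanishes on $W^\perp$ and restricts to a nonzero element of $\mathfrak{so}(W)\cong\mathfrak{so}(1,1)$. Hence $Y_jn_\pm=\pm\nu n_\pm$ for some real $\nu\ne0$. So the flow lines are the bendings.

*Four of the flows generically span.* Write $p_0=p_5$. For $0\le j,k\le3$ put
$$\ell_k=\operatorname{ta}(p_k,p_{k+1}),\qquad m_{jk}=X_j\ell_k .$$
If $|j-k|\ne1$, the flow of $X_j$ either fixes both $p_k$ and $p_{k+1}$ or moves both by the same isometry, so $m_{jk}=0$. Therefore
$$\det(m_{jk})=m_{01}\,m_{10}\,m_{23}\,m_{32}.$$

If $|j-k|=1$, the flow moves one of these two points, say $b_+n_++b_-n_-$. It fixes the other, which is a negative point $q\in\{p_0,p_2,p_4\}$. Along the flow, $\ell_k$ is then a nonzero constant multiple of
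$$|A_+e^{\nu t}+A_-e^{-\nu t}|^2=|A_+|^2e^{2\nu t}+|A_-|^2e^{-2\nu t}+\text{const},\qquad A_\pm=b_\pm\langle n_\pm,q\rangle .$$
Here $A_\pm\ne0$, because the moving point is not null and a negative vector is not orthogonal to a nonzero null vector. So the second derivative never vanishes:
$$X_jm_{jk}\ne0\qquad\text{whenever }|j-k|=1 .\tag{6}$$

*Conclusion.* Call two points of $\mathcal U$ equivalent if they are joined by finitely many flow segments inside $\mathcal U$. Let $y\in\mathcal U$. By (6), four sufficiently short flow segments make $m_{01},m_{10},m_{23},m_{32}$ nonzero one after another. They carry $y$ to an equivalent point $y'$ at which $X_0,\dots,X_3$ form a basis of the tangent space.

By the inverse function theorem, composing these four flows for small times reaches a whole neighbourhood of $y'$. The composition of flows that carried $y$ to $y'$ carries all points near $y$, inside $\mathcal U$, into that neighbourhood. Thus every equivalence class is open. Since $\mathcal U$ is connected, there is only one class. ∎

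**Proof of the Theorem.** Let $\mathcal U$ be the connected component of $\mathcal O/G$ containing $[\rho_0]$. By Lemmas 4 and 5, it is open in $\mathcal X$ and is a 4-manifold. By Lemma 6, it is bending-connected. By Proposition 1, its points satisfy (c′) and (d), and hence also (a), (b) and (c). ∎

## 5. Remarks

1. The family in [BF] has $\delta=e^{-2\pi i/3}$, and ours can be chosen with this value. Indeed $\delta\ne1$ by Lemma 5. Replacing the Fuchsian action by its mirror image and $F(z)$ by $\overline{F(\bar z)}$ preserves good frames and replaces $\delta$ by $\bar\delta$.

2. For $\rho_0$ the bundle projection $B\to\mathbb D$ is holomorphic. In the notation of Proposition 1 we have $\langle dx,e_1\rangle=e^{U/2}dz$, so $dz$ is complex linear on $TB$.
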